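\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{A short construction of almost amorphic association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relations of an amorphic association scheme with at least three classes are strongly regular of Latin square type or negative Latin square type. Van Dam, Koolen, and Xiong proved that for each $d>1$, some $d$-class association scheme has exactly $d-2$ relations of Latin square type. We give a short and self-contained proof, which needs only the orthogonality of characters and a calculation in the field of order eight. With one change of sign, the same proof gives the corresponding result for negative Latin square type.
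\end{abstract}

\maketitle

\section{Introduction}

Amorphic association schemes are those whose relations can be merged at will without losing the property of being a scheme. Van Dam, Koolen, and Xiong \cite{DKX} proved that a scheme is amorphic as soon as all its relations, with at most one exception, are strongly regular of Latin square type or negative Latin square type. In \cite[Thm.~5.1]{Almost}, they showed that two exceptions cannot be allowed, however large the number of classes. Their proof starts from the distance-regular graphs of Brouwer and Pasechnik. It also uses the existence of ovoids in $Q^+(7,q)$ for infinitely many $q$, a result of Haemers and Tonchev on spreads, and a theorem on common fission schemes, which in turn rests on Van Dam's theorem on strongly regular decompositions.

Here we prove their result without any of these. We partition the nonzero vectors $(x,y)$ over a field of characteristic two according to the traces of $xy$ to subfields, and read off all eigenvalues from a one-line identity. A chain of subfields gives as many relations of Latin square type as we like, and the subfield $GF(8)$ gives the two exceptions.

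The ingredients are classical. That the values of a quadratic form define a scheme whose eigenvalues are given by Kloosterman sums is well known; see Kwok \cite{Kwok} and Bannai, Shimabukuro, and Tanaka \cite{BST}. Strongly regular graphs from differences of nested quadrics are due to Brouwer \cite{Brouwer} and Hamilton \cite{Hamilton}. The closest earlier construction is that of Davis and Xiang \cite[\S 4]{DX}, who obtained amorphic schemes from a quadratic form and a chain of subfields. What we add is the observation that $GF(8)$ splits one relation of such a scheme, and just one eigenspace, into two.

Section \ref{sec:prelim} contains the preliminaries. We find the two exceptional relations in Section \ref{sec:eight} and the ingredients for the others in Section \ref{sec:traces}, and complete the proof in Section \ref{sec:construction} with Theorem \ref{thm:main}. The last two sections contain by-products. In Section \ref{sec:NLS}, we treat negative Latin square type for every $d$; an example with $d=4$ is given in \cite[\S 6.1]{Almost}, where larger $d$ is left as a challenge. In Section \ref{sec:spreads}, we reduce the number of vertices in Theorem \ref{thm:main} to the optimal order $d^2$.

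\section{Preliminaries}\label{sec:prelim}

\subsection{Association schemes and strongly regular graphs}
Nonzero symmetric $01$-matrices $A_0=I,A_1,\dots,A_d$ form a $d$-class \emph{association scheme} if their sum is the all-ones matrix and their span is closed under multiplication. The graphs with adjacency matrices $A_1,\dots,A_d$ are its \emph{relations}. The \emph{restricted eigenvalues} of a regular graph are its eigenvalues on the orthogonal complement of the all-ones vector.

The relations of $2$-class schemes are the \emph{strongly regular} graphs. Such a graph has only two distinct restricted eigenvalues. Suppose that these are $n-t$ and $-t$, that the valency is $t(n-1)$, and that there are $n^2$ vertices, where $n$ and $t$ are integers. Then the graph is of \emph{Latin square type} if $n,t>0$, and of \emph{negative Latin square type} if $n,t<0$. Each relation of an amorphic scheme with $d\geq 2$ is strongly regular, as one sees by merging all the others.

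\subsection{Characters}
Let $K=GF(q)$, where $q$ is a power of $8$, and put $n=q$. (We keep two letters because $n$ will be $-q$ in Section \ref{sec:NLS}.) Let $\Tr_L$ be the trace from $K$ to a subfield $L$, let $\Tr=\Tr_{GF(2)}$, and let $\psi(z)=(-1)^{\Tr z}$. A star denotes the removal of zero from a set, and $[\,\cdot\,]$ is $1$ or $0$ as the enclosed statement is true or false. By transitivity of the trace and orthogonality of the characters of $L$,
\begin{equation}\label{eq:orth}
\sum_{c\in L}\psi(cz)=|L|\,[\Tr_L z=0] \qquad (z \in K).
\end{equation}

Our vertex set is $V=K^2$, of size $n^2$. Its characters are $\chi_w(x,y)=\psi(bx+ay)$, for $w=(a,b)\in V$. Let
$$Q(x,y)=xy.$$
The identity on which everything rests is
\begin{equation}\label{eq:key}
\sum_{u\in V}\psi(cQ(u))\chi_w(u)=n\,\psi(Q(w)/c) \qquad (c\in K^*,\ w\in V).
\end{equation}
Indeed, the left side is $\sum_x\psi(bx)\sum_y\psi((cx+a)y)$, to which only $x=a/c$ contributes. For $c=0$, the left side equals $n^2[w=0]$.

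\subsection{Cayley graphs}\label{sec:cayley}
We identify a set $D\subseteq V^*$ with the graph on $V$ in which $u$ and $u'$ are adjacent if $u+u'\in D$. The characters form an orthogonal basis of eigenvectors of this graph, and the eigenvalue on $\chi_w$ is
$$\widehat D(w)=\sum_{u\in D}\chi_w(u).$$
The following criterion is standard (cf.~\cite[\S 2.10]{BCN}).

\begin{lem}\label{lem:scheme}
Let $D_1,\dots,D_d$ partition $V^*$ into nonempty sets. If each $\widehat{D_i}$ is constant on each $D_j$, then $D_1,\dots,D_d$ are the relations of an association scheme.
\end{lem}

\begin{proof}
Put $D_0=\{0\}$, and let $E_j$ be the orthogonal projection onto $\langle \chi_w: w\in D_j\rangle$. The identity and the $d$ adjacency matrices are linearly independent and lie in the $(d+1)$-dimensional algebra $\langle E_0,\dots,E_d\rangle$. Hence they span it.
\end{proof}

Let us call $D\subseteq V^*$ \emph{Latin}, with integer parameter $t$, if
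$$|D|=t(n-1) \quad\text{and}\quad \widehat D(w)=n[w\in D]-t \quad\text{for all } w\in V^*.$$
For example, $\emptyset$ and $V^*$ are Latin, with parameters $0$ and $n+1$. If $D'\subseteq D$ are both Latin, then so is $D\setminus D'$, and the parameters subtract. A Latin set $D\neq \emptyset,V^*$ is strongly regular of Latin square type, by Lemma \ref{lem:scheme} applied to $D$ and $V^*\setminus D$.

\section{The field of order eight}\label{sec:eight}

Let $F=GF(8)$ and $T=\Tr_F$, and let $\tr$ be the trace from $F$ to $GF(2)$. Since $\Tr=\tr\circ\, T$ and $\tr 1=1$, the following three sets partition $V^*$:
\begin{align*}
X&=\{u\in V^*: T(Q(u))=1\},\\
Y&=\{u\in V^*: \Tr Q(u)=1,\ T(Q(u))\neq 1\},\\
Z&=\{u\in V^*: \Tr Q(u)=0\}.
\end{align*}
The example to keep in mind is $q=8$. Then $X$ is the hyperbola $xy=1$, and its graph is the folded $7$-cube, with restricted eigenvalues $-5$, $3$, and $-1$. For larger $q$, these eigenvalues are merely rescaled.

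\begin{lem}\label{lem:eight}
The set $X$ has size $n(n-1)/8$, and $\widehat X$ equals $-5n/8$ on $X$, $3n/8$ on $Y$, and $-n/8$ on $Z$.
\end{lem}

\begin{proof}
For $c\in F$, let $\epsilon(c)=(-1)^{\tr c}$, so that $\psi(cz)=\epsilon(cT(z))$ for $z\in K$. By orthogonality, $[u\in X]=\frac18\sum_{c\in F}\epsilon(c)\psi(cQ(u))$ for all $u\in V$. Thus \eqref{eq:key} gives
$$\widehat X(w)=\frac{n^2}{8}[w=0]+\frac n8\,\kappa\big(T(Q(w))\big),
\quad\text{where } \kappa(z)=\sum_{c\in F^*}\epsilon(c)\epsilon(z/c).$$
Clearly $\kappa(0)=-1$, which gives the value of $|X|=\widehat X(0)$.

The elements of $F^*$ with trace zero form the set $R=\{\alpha,\alpha^2,\alpha^4\}$, where $\alpha^3=\alpha+1$. Substituting $\epsilon(c)=2[c\in R]-1$, we find for $z\in F^*$ that
$$\kappa(z)=4N(z)-6-6+7=4N(z)-5,$$
where $N(z)$ counts the pairs in $R\times R$ with product $z$. Among these nine products, $1$ does not occur, each element of $R$ occurs once, and each of $\alpha^3,\alpha^5,\alpha^6$ occurs twice. So $\kappa(1)=-5$, $\kappa(z)=-1$ if $\tr z=0$, and $\kappa(z)=3$ otherwise.
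\end{proof}

\section{Traces to subfields}\label{sec:traces}

For a subfield $L$ of $K$, let
$$Z_L=\{u\in V^*:\Tr_L Q(u)=0\}.$$
Thus $Z_{GF(2)}=Z$, and $Z_L\supseteq Z_{L'}$ whenever $L\subseteq L'$. These are affine polar graphs, and their well-known eigenvalues follow at once from \eqref{eq:key}.

\begin{lem}\label{lem:subfield}
The set $Z_L$ is Latin with parameter $n/|L|+1$.
\end{lem}

\begin{proof}
We apply \eqref{eq:orth}, then \eqref{eq:key}, and then \eqref{eq:orth} again, noting that $c\mapsto 1/c$ permutes $L^*$:
\begin{align*}
1+\widehat{Z_L}(w)&=\frac1{|L|}\sum_{c\in L}\sum_{u\in V}\psi(cQ(u))\chi_w(u)\\
&=\frac{n^2}{|L|}[w=0]+\frac n{|L|}\sum_{c\in L^*}\psi(Q(w)/c)\\
&=\frac{n^2}{|L|}[w=0]+n[\Tr_L Q(w)=0]-\frac n{|L|}.
\end{align*}
The cases $w=0$ and $w\neq0$ are the two required conditions.
\end{proof}

\section{The construction}\label{sec:construction}

We can now prove \cite[Thm.~5.1]{Almost}.

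\begin{thm}\label{thm:main}
For each $d>1$, some $d$-class association scheme has exactly $d-2$ relations of Latin square type. Its other two relations are not of negative Latin square type either. If $d\geq3$, then they are not strongly regular, so the scheme is not amorphic.
\end{thm}

\begin{proof}
For $d=2$, take the pentagon and its complement; $5$ is not a square. For $d\geq 3$, take $q=8^{2^{d-3}}$. Then $K$ has the chain of proper subfields $L_i=GF(2^{2^{i-1}})$, $i=1,\dots,d-2$. Writing $Z_i=Z_{L_i}$ and $Z_{d-1}=\emptyset$, we get a chain of Latin sets
$$Z=Z_1\supset Z_2\supset\dots\supset Z_{d-2}\supset Z_{d-1}=\emptyset.$$
The inclusions are strict, because the parameters $n/|L_i|+1$ are distinct and nonzero. So the sets $D_i=Z_i\setminus Z_{i+1}$ partition $Z$ into $d-2$ nonempty Latin sets, and these are strongly regular of Latin square type.

The set $X\cup Y=V^*\setminus Z$ is Latin as well, with parameter $n/2$. Subtracting the values in Lemma \ref{lem:eight}, we obtain $|Y|$ and $\widehat Y$:
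$$
\begin{array}{c|cccc}
 & w=0 & w\in X & w\in Y & w\in Z\\ \hline
\rule{0pt}{3ex}\widehat X(w) & n(n-1)/8 & -5n/8 & 3n/8 & -n/8\\
\rule{0pt}{3ex}\widehat Y(w) & 3n(n-1)/8 & 9n/8 & n/8 & -3n/8
\end{array}
$$
In particular, $X,Y,D_1,\dots,D_{d-2}$ partition $V^*$ into nonempty sets. The functions $\widehat X$ and $\widehat Y$ are constant on each part by the table, and so is each $\widehat{D_i}$ because $D_i$ is Latin. By Lemma \ref{lem:scheme}, we have a $d$-class association scheme. Finally, $X$ and $Y$ each have three distinct restricted eigenvalues, so neither is strongly regular.
\end{proof}

\section{Negative Latin square type}\label{sec:NLS}

The only properties of $Q$ that we have used are $Q(0)=0$ and \eqref{eq:key}. An elliptic form has the same properties, with the opposite sign.

\begin{thm}\label{thm:negative}
For each $d>1$, some $d$-class association scheme has exactly $d-2$ relations of negative Latin square type. If $d\geq3$, then its other two relations are not strongly regular.
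\end{thm}

\begin{proof}
Choose $\delta\in K$ with $\Tr\delta=1$, and now let
$$Q(x,y)=x^2+xy+\delta y^2, \qquad n=-q.$$
Since $\psi(x^2)=\psi(x)$, we have
$$\sum_{u\in V}\psi(Q(u))=\sum_y\psi(\delta y^2)\sum_x\psi(x(1+y))=q\psi(\delta)=n.$$
For $u=(x,y)$, $w=(a,b)$, and $c\in K^*$, completing the square gives
$$cQ(u)+bx+ay=Q\big(\sqrt c\,(u+w/c)\big)+Q(w)/c.$$
Applying $\psi$ and summing over $u$, we obtain \eqref{eq:key}. Hence the proofs of Lemmas \ref{lem:eight} and \ref{lem:subfield} and of Theorem \ref{thm:main} apply with the new $Q$ and $n$. The only difference is that a Latin set $D\neq\emptyset,V^*$ now has $t=|D|/(n-1)<0$, so it is of negative Latin square type.
\end{proof}

For $d=3$, this scheme has the eigenmatrix of the Hamming scheme $H(3,4)$.

\section{Square spreads}\label{sec:spreads}

A chain of subfields makes the number of vertices very large, whereas the schemes in \cite[\S 5.2]{Almost} have $q^6$ vertices, for a suitable $q\geq d-3$. We finish with a variation that is smaller than both for large $d$. It replaces the chain by \emph{square spreads} (disjoint unions of $n$ cliques of size $n$), which we split off from a single relation as is done in \cite{Almost}.

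\begin{prop}
For $d\geq3$, the scheme in Theorem \ref{thm:main} can be chosen to have $n^2$ vertices with $n<512d$.
\end{prop}

\begin{proof}
There are two consecutive integers $m$ with $8d\leq 8^m<512d$. Choose one that is not divisible by $7$, and let $n=q=8^m$. The norm from $K$ to $F$ maps $\lambda\in F^*$ to $\lambda^m$. Hence a suitable power of it is a homomorphism $\nu:K^*\to F^*$ with $\nu(\lambda)=\lambda^2$ for $\lambda\in F^*$. Put $\pi(x)=\nu(x)/x$ for $x\neq0$, and $\pi(0)=0$. Then $\pi(\lambda x)=\lambda\pi(x)$ for $\lambda\in F^*$. Also $\nu(\pi(x))=\nu(x)$ for $x\neq 0$, so $\pi$ is an involution.

We use the Maiorana--McFarland function $Q(x,y)=\pi(x)y$. For $c\in F^*$, the only solution of $c\pi(x)=a$ is $x=\pi(a)/c$, so
$$\sum_x\psi(bx)\sum_y\psi((c\pi(x)+a)y)=n\psi(\pi(a)b/c).$$
Thus \eqref{eq:key} holds for $c\in F^*$. This is all that is needed for Lemma \ref{lem:eight}, for Lemma \ref{lem:subfield} with $L=GF(2)$, and hence for the table in Section \ref{sec:construction}.

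For $s\in K$, the set $S_s=\{(x,sx):x\in K^*\}$ is a square spread. It is Latin with parameter $1$, because $\widehat{S_s}(a,b)=n[b=sa]-1$. These sets are mutually disjoint. Since $T(Q(x,sx))=\nu(x)T(s)$, we have $S_s\subseteq Z$ for each of the $n/8\geq d$ elements $s$ with $T(s)=0$. Let $D_1,\dots,D_{d-3}$ be $d-3$ of these sets, and let $D_{d-2}$ be the rest of $Z$. This partitions $Z$ into $d-2$ nonempty Latin sets, and we conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

Apart from the constant, this is best possible. Each relation of Latin square type has valency at least $n-1$, so $(d-2)(n-1)<n^2-1$, and hence $n\geq d-2$.

\end{document}
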